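\documentclass[11pt]{article}
\usepackage{amsmath,amsfonts,amssymb}

\def\kk{{\mathbb K}}\def\kb{\overline{\mathbb K}}
\def\QQ{{\mathbb Q}}\def\PP{{\mathbb P}}\def\RR{{\mathbb R}}
\def\lr{{\mathcal{LR}}}\def\Li{{\mathcal L}}\def\Face{{\mathcal F}}
\def\hG{{\hat G}}\def\hS{{\hat S}}\def\hQ{{\hat Q}}\def\hP{{\hat P}}
\def\hW{{\hat W}}\def\hw{{\hat w}}\def\hnu{{\hat\nu}}
\def\lieg{{\mathfrak g}}\def\hlg{{\hat{\mathfrak g}}}
\def\lu{{\mathfrak u}}\def\hlu{{\hat{\mathfrak u}}}
\def\bG{{\mathbf G}}\def\bQ{{\mathbf Q}}\def\bP{{\mathbf P}}
\def\bS{{\mathbf S}}\def\bW{{\mathbf W}}
\def\pt{[{\rm pt}]}\def\Cb{\overline{C^+}}

\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theo}{Theorem}
\newtheorem{theoi}{Theorem}
\renewcommand{\thetheoi}{\Alph{theoi}}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1.}}{\hfill$\square$\par\medskip}
\newenvironment{defin}{\par\medskip\noindent{\bf Definition.}}{\par\medskip}
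\newenvironment{remark}{\par\medskip\noindent{\bf Remark.}}{\par\medskip}
\newenvironment{nota}{\par\medskip\noindent{\bf Notation.}}{\par\medskip}

\begin{document}
\title{Geometric Invariant Theory and the Generalized\\
Eigenvalue Problem over Perfect Fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G\subset\hG$ be connected reductive groups, not necessarily split, over a
perfect field of any characteristic. We determine all the facets of the
branching cone $\lr(G,\hG)$. Those meeting the interior of the dominant chamber
are given by one numerical condition: a Schubert intersection number equals a
quotient of two products of weights. Over an algebraically closed field of
characteristic zero, this is Ressayre's minimal list. In positive characteristic
his list can be incomplete, and the missing facets come from purely inseparable
Schubert problems. The statement is false over imperfect fields.
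\end{abstract}

\section{Introduction}

Let $G$ be a connected reductive subgroup of a connected reductive group $\hG$.
Over an algebraically closed field of characteristic zero, Ressayre \cite{Res1}
found the minimal list of inequalities for the cone which governs the
restriction of representations from $\hG$ to $G$. This article answers the
following question:
\begin{center}
What is the minimal list over an arbitrary perfect field?
\end{center}
The answer changes with the characteristic. For ${\rm SO}_{2n}\subset{\rm Sp}_{2n}$
in characteristic two, the conditions of \cite{Res1} miss $n-1$ of the $2n$
facets.

\medskip
Let $\kk$ be a perfect field of characteristic exponent $p$; thus $p=1$ in
characteristic zero. Fix maximal split tori $S\subset\hS$ and minimal parabolic
$\kk$-subgroups $Q\supset S$ and $\hQ\supset\hS$ of $G$ and $\hG$. Let $W,\hW$
be the relative Weyl groups. Let $\lieg,\hlg,\lu,\hlu$ be the Lie algebras of
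$G$, of $\hG$, and of the unipotent radicals of $Q$ and $\hQ$. Set
$$
X=G/Q\times\hG/\hQ,\qquad E=X^*(S\times\hS)\otimes\QQ.
$$
Each $(\nu,\hnu)\in E$ has a positive multiple which extends to $Q\times\hQ$,
and so defines a line bundle on $X$. The cone $\lr(G,\hG)$ consists of the
$(\nu,\hnu)$ for which some such bundle has a nonzero $G$-invariant section.
If $\kk$ is algebraically closed, then $S,\hS$ are maximal tori and $Q,\hQ$ are
Borel subgroups. The invariant sections are then the $G$-invariant bilinear
forms on the product of the Weyl modules of highest weights $\nu$ and $\hnu$.

A one parameter subgroup $\lambda$ of $S$ defines parabolic subgroups
$P(\lambda)$ and $\hP(\lambda)$, and an immersion
$\iota:G/P(\lambda)\to\hG/\hP(\lambda)$. Let $W_\lambda$ and $\hW_\lambda$ be
its stabilizers. By a {\it triple} we mean $(\lambda,w,\hw)$ with
$w\in W/W_\lambda$ and $\hw\in\hW/\hW_\lambda$. It gives a linear form
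$$
\varphi_{\lambda,w,\hw}(\nu,\hnu)=\langle w\lambda,\nu\rangle+\langle\hw\lambda,\hnu\rangle,
$$
and Schubert varieties $\Lambda_w=\overline{QwP(\lambda)/P(\lambda)}$ and
$\Lambda_\hw=\overline{\hQ\hw\hP(\lambda)/\hP(\lambda)}$. Their classes are
taken in the Chow rings over the algebraic closure $\kb$.

If a one parameter subgroup $\xi$ acts on a vector space $V$, let $e(\xi,V)$ be
the product of its positive weights, counted with multiplicity. Set
$$
r(\lambda,w,\hw)=\frac{e(w\lambda,\lu)\;e(\hw\lambda,\hlu)}{e(\lambda,\lieg)}.
$$
We call the triple {\it effective} if $\iota^*([\Lambda_\hw])\cdot[\Lambda_w]\neq0$,
and {\it sharp} if
\begin{equation}\label{eq:sharp}
\iota^*([\Lambda_\hw])\cdot[\Lambda_w]=r(\lambda,w,\hw)\,\pt.
\end{equation}
Finally, let $S_\lambda$ be the largest subtorus of $S$ acting trivially on
$(\hlg/\lieg)^\lambda$. We say that $\lambda$ is {\it admissible} if it is
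indivisible and $\dim S_\lambda=1$. This means that the weights of $S$ in
$\hlg/\lieg$ orthogonal to $\lambda$ span a hyperplane.

\begin{theoi}\label{thA}
Assume that the weights of $S$ in $\hlg/\lieg$ span $X^*(S)\otimes\QQ$. Then
$\lr(G,\hG)$ is a polyhedral cone with nonempty interior in $E$. A dominant pair
$(\nu,\hnu)$ belongs to it if and only if
$$
\langle w\lambda,\nu\rangle+\langle\hw\lambda,\hnu\rangle\le0
$$
for every sharp triple $(\lambda,w,\hw)$ with $\lambda$ dominant and admissible.
These inequalities define pairwise distinct facets, so none of them is redundant.
\end{theoi}

The assumption costs nothing, since the general case splits as a product
(Section~\ref{sec:span}). The next statement explains
Condition~(\ref{eq:sharp}) and compares it with the known conditions.

\begin{theoi}\label{thB}
Assume that $\iota^*([\Lambda_\hw])\cdot[\Lambda_w]=d\,\pt$ with $d>0$, and set
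$r=r(\lambda,w,\hw)$.
\begin{enumerate}
\item The integer $d$ is divisible by a power of $p$ which is at least $r$. In
particular $d\ge r$, and $d$ is a power of $p$ if the triple is sharp.
\item If $d=1$, the triple is sharp if and only if the factors of the numerator
of $r$ and those of its denominator have the same sum.
\end{enumerate}
\end{theoi}

Up to sign conventions, the two conditions of \cite{Res1} are $d=1$ and this
equality of sums. So Theorem~\ref{thA} contains the main theorem of \cite{Res1}.
It also shows that, in characteristic $p>1$, the inequalities missed by these
conditions are exactly those of the sharp triples with $d=p,p^2,\dots$

Over $\mathbb C$, a redundant list had been given by Berenstein and Sjamaar
\cite{BS}. For tensor products, the equality of sums is Belkale and Kumar's
criterion for Levi-movability \cite{BK}, and irredundancy in type A is due to
Knutson, Tao and Woodward \cite{KTW}. See \cite{Bri} for a survey. For $\kk=\RR$,
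the cone describes projections of isotropy orbits of symmetric spaces \cite{OS}.
In that case Paradan \cite{Par} proved that the inequalities of
Theorem~\ref{thA} are sufficient, after work of Kapovich, Leeb and Millson
\cite{KLM} on the diagonal embedding. We know of no earlier minimal list in
positive characteristic.

\medskip
Sharp triples also describe the smaller faces. Call a face {\it regular} if it
contains a strictly dominant point. No assumption on the pair is needed here.

\begin{theoi}\label{thC}
\begin{enumerate}
\item The map $(\lambda,w,\hw)\mapsto\{\varphi_{\lambda,w,\hw}\le0\}$ is a
bijection from the sharp triples with $\lambda$ dominant and indivisible onto the
half-spaces of $E$ which support $\lr(G,\hG)$ along a regular face. This face
has codimension $\dim S_\lambda$ in $E$.
\item If a triple is effective but not sharp, then $\varphi_{\lambda,w,\hw}$ is
negative at every $(\nu,\hnu)\in\lr(G,\hG)$ such that $\nu$ or $\hnu$ is strictly
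dominant.
\end{enumerate}
\end{theoi}

Over algebraically closed fields of characteristic zero, the regular faces were
described in \cite{Res1,Res2}, and the case of strictly dominant $\nu$ in the
second assertion is in \cite{Res1}.

The only other possible facets are the walls of the dominant chamber. In
characteristic zero, Montagard and Ressayre \cite{MR} studied them through
generic stabilizers. Their approach leads to a finite test, which completes the
list of facets.

\begin{theoi}\label{thD}
Make the assumption of Theorem~\ref{thA}, and let $\beta$ be a simple relative
root of $G\times\hG$. The inequality $\beta^\vee\ge0$ fails to define a facet of
$\lr(G,\hG)$ if and only if there are an admissible $\lambda$ and
$v\in W\times\hW$ such that $\langle v\lambda,\beta\rangle<0$ and both triples
$(\lambda,v)$ and $(-\lambda,s_\beta v)$ are effective.
\end{theoi}

Let us describe the method. From \cite{Res1} we take the notion of well covering
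pair, and the idea of extending an invariant section from a fixed component and
then removing its poles. The proofs there also use Luna's slice theorem and
generic smoothness, which fail in positive characteristic. We replace them by
two arguments. The first is an estimate of a local intersection multiplicity,
which shows that a pair is well covering exactly when (\ref{eq:sharp}) holds.
The second shows directly that, on a regular face, the Schubert problem attached
to a suitable fixed point has only one solution.

Section~\ref{sec:prel} fixes notation on flag varieties. Section~\ref{sec:HM}
gives a first, redundant, description of the cone, and Section~\ref{sec:Ros}
computes its span. Theorem~\ref{thB} is proved in Section~\ref{sec:wc}, and the
other theorems in Section~\ref{sec:faces}. Section~\ref{sec:ex} contains
examples, including a counterexample over an imperfect field.

\medskip
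\noindent{\bf Convention.} Algebraic groups are smooth. Points are $\kb$-points
unless they are called rational. A property of general points is one which holds
on a dense open subset. We assume that $\kk$ is infinite. Indeed, if $\kk$ is
finite the groups are quasi-split, and passing to the perfect closure of
$\kk(t)$ changes none of the data above.

\section{Preliminaries on flag varieties}\label{sec:prel}

\begin{nota}
Bold letters denote products: $\bG=G\times\hG$, and likewise $\bS$, $\bQ$, $\bW$,
$\bP(\lambda)$ and the centralizer $\bG^\lambda$. The group $G$ is embedded
diagonally in $\bG$. We write $\theta=(\nu,\hnu)$, $v=(w,\hw)$ and
$\lr=\lr(G,\hG)$. Thus $\varphi_{\lambda,v}(\theta)=\langle v\lambda,\theta\rangle$.
\end{nota}

We use the following facts from \cite[\S\S18, 20, 21]{Bor}, together with the
relative Bruhat decomposition. The group $G(\kk)$ is dense in $G$, and acts
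transitively on $(G/P)(\kk)$ for any parabolic $\kk$-subgroup $P$. The maximal
split tori of $P$ are conjugate under $P(\kk)$. Two parabolic $\kk$-subgroups
contain a common maximal split torus.

\subsection{Line bundles}

Let $\bQ'\supset\bQ$ be a parabolic $\kk$-subgroup of $\bG$. Set $X'=\bG/\bQ'$,
and let $E'\subset E$ be spanned by the $\kk$-characters of $\bQ'$. For such a
character $\theta$, let $\Li_\theta$ be the $\bG$-linearized line bundle on $X'$
on whose base fiber $\bQ'$ acts by $-\theta$. It has the same sections as its
pullback to $X$. It is generated by its sections if $\theta$ is dominant, and
has no nonzero section otherwise. On $G/Q$, the bundle $\Li_\nu$ is ample if and
only if $\nu$ is strictly dominant. We freely replace a point of $E$ by a
positive multiple.

\begin{lemma}\label{lem:poles}
Let $\tau$ be a nonzero $G$-invariant rational section of $\Li_\theta$ on $X'$,
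defined over $\kk$. Then a positive multiple of $\theta$ equals
$\theta_1-\theta_2$, where $\theta_i\in E'$ and $\Li_{\theta_i}$ has a nonzero
$G$-invariant regular section $\sigma_i$. If $\tau$ is regular and nonzero at a
point $z$, we may take $\sigma_1(z)$ and $\sigma_2(z)$ nonzero.
\end{lemma}

\begin{proof}
The polar divisor $D$ of $\tau$ is $G$-stable and defined over $\kk$. Over $\kb$,
the characters of $\bQ'$ span ${\rm Pic}(X')\otimes\QQ$, compatibly with the
Galois action. So some multiple $mD$ is the divisor of a section $\sigma_2$ of
$\Li_{\theta_2}$, with $\theta_2\in E'$. The group $G$ acts on the line spanned
by $\sigma_2$ through a $\kk$-character. After modifying the first component of
$\theta_2$ by this character, $\sigma_2$ is invariant. Take
$\sigma_1=\tau^m\sigma_2$.
\end{proof}

\subsection{Bialynicki-Birula cells}\label{sec:BB}

To a triple $(\lambda,v)$ we attach
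$$
z_v=v^{-1}\bQ/\bQ,\qquad C=\bG^\lambda z_v,\qquad C^+=\bP(\lambda)z_v.
$$
Then $C$ is an irreducible component of $X^\lambda$, and $C^+$ is the set of $x$
such that $\pi(x)=\lim_{t\to0}\lambda(t)x$ lies in $C$. For fixed $\lambda$, the
Bruhat decomposition shows that each rational point of $X$ lies in some $C^+$.

The weights of $\lambda$ in the tangent space of $X$ at a point of $C$ are the
$-\langle v\lambda,\alpha\rangle$, where $\alpha$ runs over the weights of $\bS$
in $\lu\oplus\hlu$. Let $-b_1,\dots,-b_c$ be the negative ones, so that $c$ is
the codimension of $C^+$. Let $a_1,\dots,a_n$ be the positive weights of
$\lambda$ in $\lieg$, so that $n=\dim G/P(\lambda)$. Then
$$
r(\lambda,v)=\frac{b_1\cdots b_c}{a_1\cdots a_n}.
$$

The weights of $S$ in $\hlg$ cut $X_*(S)\otimes\QQ$ into finitely many relatively
open cones. For fixed $v\in\bW$, the sets $\bP(\lambda)$, $C$ and $C^+$ are
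constant when $\lambda$ stays in one cone, and can only grow when $\lambda$
moves to its closure. In particular, there are finitely many sets $C$ and $C^+$.

\subsection{Parabolic fiber products}

\begin{nota}
Given a triple, set $P=P(\lambda)$ and
$$
Z=G\times_P\Cb=\{(gP,x)\in G/P\times X\ :\ g^{-1}x\in\Cb\}.
$$
Let $\eta:Z\to X$ be the projection, which is proper. We regard its fiber over
$x$ as a closed subscheme $Z_x$ of $G/P$. As in \cite{Res1}, the pair
$(C,\lambda)$ is {\it dominant} if $\eta$ is dominant.
\end{nota}

\begin{lemma}\label{lem:deg}
The triple is effective if and only if $(C,\lambda)$ is dominant. In this case,
$\iota^*([\Lambda_\hw])\cdot[\Lambda_w]$ is a multiple of $\pt$ if and only if
$c=n$, and it then equals $\deg(\eta)\,\pt$.
\end{lemma}

\begin{proof}
Let $j:G/P\to\bG/\bP(\lambda)$ be the diagonal map and
$\Lambda=\Lambda_w\times\Lambda_\hw$. The product to be computed is $j^*[\Lambda]$.
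The variety $\bG\times_{\bP(\lambda)}\Cb\subset\bG/\bP(\lambda)\times X$ is a
homogeneous fiber bundle over both factors, and its fiber over $h\bQ\in X$ is
$h\Lambda$. Since $Z$ is its pullback by $j$, we have $Z_{h\bQ}=j^{-1}(h\Lambda)$
as schemes.

For general $h$, this scheme is empty if $\eta$ is not dominant. Otherwise it has
pure codimension $c$, and its generic points lie over the open cell of
$h\Lambda$, which is smooth. So its fundamental cycle represents $j^*[\Lambda]$
\cite[Proposition~7.1]{Ful}. A nonzero effective cycle on a projective variety
has nonzero class, and the lemma follows.
\end{proof}

\section{The Hilbert-Mumford criterion}\label{sec:HM}

\subsection{The functions $\mu^\bullet(x,\xi)$}

Let $x\in X$, and let $\xi$ be a one parameter subgroup of $G$ over $\kb$. Let
$\mu^\theta(x,\xi)$ be the opposite of the weight of $\xi$ on the fiber of
$\Li_\theta$ over $\lim_{t\to0}\xi(t)x$. This number is linear in $\theta$. It is
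unchanged when $(x,\xi)$ is conjugated by $G$, and when $\xi$ alone is conjugated
by $P(\xi)$. For $x\in C^+$ we have
$\mu^\theta(x,\lambda)=\varphi_{\lambda,v}(\theta)$.

If $\theta$ is dominant, set $V={\rm H}^0(X,\Li_\theta)^*$, and let
$\tilde x\in V$ represent the image of $x$ in $\PP(V)$. Then $\mu^\theta(x,\xi)$
is the smallest weight of $\xi$ occurring in $\tilde x$; see \cite[Chapter~2]{GIT}.

\begin{lemma}\label{lem:mu}
Let $\theta=(\nu,\hnu)$ be dominant.
\begin{enumerate}
\item If $\xi_1$ and $\xi_2$ commute, then
$\mu^\theta(x,\xi_1+\xi_2)\ge\mu^\theta(x,\xi_1)+\mu^\theta(x,\xi_2)$.
\item If an invariant section $\sigma$ of $\Li_\theta$ is nonzero at $x$, then
$\mu^\theta(x,\xi)\le0$. If equality holds, $\sigma$ is nonzero at
$\lim_{t\to0}\xi(t)x$.
\item If $x=(y,\hat y)\in\Cb$, then
$\mu^\theta(x,\lambda)\ge\varphi_{\lambda,v}(\theta)$. If equality holds and
$\nu$ is strictly dominant, then $y\in P(\lambda)w^{-1}Q/Q$. The same holds for
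$\hnu$ and $\hat y$.
\end{enumerate}
\end{lemma}

\begin{proof}
A minimum of linear forms is superadditive, which gives the first assertion. For
the second one, view $\sigma$ as an invariant linear form on $V$. It only sees
the component of weight zero of $\tilde x$.

For the third one, we treat the two factors of $X$ separately. Let
$m=\langle w\lambda,\nu\rangle$. The cell $P(\lambda)w^{-1}Q/Q$, and hence its
closure, maps to the subspace of weights $\ge m$. This gives the inequality. If
$\nu$ is strictly dominant, we may assume that $G/Q$ is embedded. Consider the
open subset of the closure where the component of weight $m$ is nonzero. There
the limit map is a linear projection, hence a morphism. This subset is
irreducible, so all the limits lie in the same component of $(G/Q)^\lambda$.
\end{proof}

\subsection{A first description of the cone}

The following statement is the analogue of the theorem of \cite{BS}.

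\begin{prop}\label{prop:BS}
The cone $\lr$ is the set of dominant $\theta$ such that
$\varphi_{\lambda,v}(\theta)\le0$ for all effective triples. Finitely many of
these inequalities suffice.
\end{prop}

\begin{proof}
If $(C,\lambda)$ is dominant, a nonzero invariant section cannot vanish on $C^+$.
So the inequalities are necessary, by Lemma~\ref{lem:mu}.

Let $\theta\notin\lr$ be dominant and let $x\in X(\kk)$. Every homogeneous
invariant polynomial of positive degree on $V$ vanishes at $\tilde x$, so
$0\in\overline{G\tilde x}$. As $\kk$ is perfect, Kempf's theorem \cite[\S4]{Kem}
gives a one parameter subgroup $\xi$ {\it defined over $\kk$} with
$\lim_{t\to0}\xi(t)\tilde x=0$. It is conjugate into $S$ under $G(\kk)$. Thus the
dense set $X(\kk)$ is covered by the sets $G\cdot C^+$ of the triples with
$\varphi_{\lambda,v}(\theta)>0$. There are finitely many such sets, so one of
them is dense.

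Finally, choose finitely many generators of each closed cone of
Section~\ref{sec:BB}. If $(\lambda,v)$ is effective, then so is $(\lambda',v)$
for each generator $\lambda'$ of the closure of the cone of $\lambda$. Moreover
$\varphi_{\lambda,v}$ is a nonnegative combination of these $\varphi_{\lambda',v}$.
\end{proof}

\section{A theorem by Rosenlicht}\label{sec:Ros}

Rosenlicht's theorem \cite{Ros} states that a variety with an action of an
algebraic group has a dense stable open subset admitting a geometric quotient.
It holds in every characteristic. We use it to compute spans through generic
stabilizers, as is done in \cite{MR} in characteristic zero.

\subsection{Invariant rational sections}

\begin{lemma}\label{lem:Ros}
Let $\theta\in E'$. Assume that, for a dense set of $x\in X'(\kk)$, some maximal
split torus of the stabilizer $G_x$ acts trivially on the fiber of $\Li_\theta$.
Then $\theta$ lies in the span of $\lr\cap E'$.
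\end{lemma}

\begin{proof}
For such an $x$, the group $G_x^\circ$ acts on the fiber by a $\kk$-character.
This character is trivial on a maximal split torus, hence on a maximal
$\kk$-torus containing it, hence on $G_x^\circ$. So, in the complement
$\Li_\theta^\times$ of the zero section, each $G$-orbit meets the fiber over $x$
in a finite set. The quotient map of Rosenlicht's theorem is therefore not
constant along the fibers of $\Li_\theta^\times\to X'$. By Galois descent, there
is an invariant $h\in\kk(\Li_\theta^\times)$ outside $\kk(X')$.

Write $\kk(\Li_\theta^\times)=\kk(X')(t)$, with $t$ linear on the fibers, and
$h=h_1/h_2$, with $h_1,h_2$ coprime polynomials in $t$. Each $g\in G$ preserves
degrees in $t$, and multiplies $h_1$ and $h_2$ by the same element of $\kb(X')$.
So the quotient of any two nonzero terms taken from $h_1$ and $h_2$ is invariant.
Two of these terms have different degrees. Their quotient is an invariant
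rational section of a nonzero power of $\Li_\theta$, and
Lemma~\ref{lem:poles} applies.
\end{proof}

\subsection{The span of the cone}\label{sec:span}

Note that $S_0$ is the largest subtorus of $S$ acting trivially on $\hlg/\lieg$.

\begin{prop}\label{prop:span}
\begin{enumerate}
\item Every rational point of $X$ is fixed by a split torus of $G$ of dimension
$\dim S_0$. A general rational point is fixed by no split torus of larger
dimension.
\item For some $v\in\bW$, the span of $\lr$ is the orthogonal of $vX_*(S_0)$.
\end{enumerate}
\end{prop}

\begin{proof}
The torus $S_0$ acts trivially on the tangent space of $\hG/G$ at the base point,
hence on $\hG/G$. So it lies in the largest connected normal subgroup $N$ of
$\hG$ contained in $G$. A rational point of $X$ is a pair of parabolic
$\kk$-subgroups of $G$ and $\hG$. Their intersections with $N$ are parabolic in
$N$, so they contain a common maximal split torus of $N$. This proves the first
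sentence.

For any triple, $C$ has codimension
$\frac12(\dim G/G^\lambda+\dim\hG/\hG^\lambda)$, and it is stable under
$G^\lambda$. If $\lambda\notin X_*(S_0)$, then
$\dim\hG/\hG^\lambda>\dim G/G^\lambda$, so $G\cdot C$ is not dense. Let $x$ be a
rational point outside the closures of these finitely many sets. Then every split
torus of $G_x$ is conjugate under $G(\kk)$ to a subtorus of $S_0$. This proves
the second sentence.

So $G_x$ has a maximal split torus conjugate to $S_0$, and a translate of $x$ by
$G(\kk)$ is a rational point of $X^{S_0}$. This point lies in the same component
of $X^{S_0}$ as some $z_v$. The torus then acts trivially on the fiber of
$\Li_\theta$ if and only if $\theta$ is orthogonal to $vX_*(S_0)$. Some $v$ occurs
for a dense set of points $x$. A nonzero invariant section is nonzero at one of
them, so $\lr$ is orthogonal to $vX_*(S_0)$. The reverse inclusion is
Lemma~\ref{lem:Ros}.
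\end{proof}

\begin{remark}
The assumption of Theorem~\ref{thA} says that $S_0$ is trivial. In general, write
$\hG=N\hG'$ and $G=NG'$ as almost direct products, with $G'\subset\hG'$. The pair
$G'\subset\hG'$ satisfies the assumption. The variety $X$ and the space $E$ split
accordingly, and $\lr(G,\hG)$ is the product of $\lr(G',\hG')$ and of
$\lr(N,N)=\{(\nu,-w_0\nu):\nu\mbox{ dominant}\}$.
\end{remark}

\section{Well covering pairs}\label{sec:wc}

\subsection{A weighted B\'ezout inequality}

The next lemma is classical in singularity theory \cite[\S12]{AGV}. We check that
it holds in every characteristic. For $f=(f_1,\dots,f_n)$, let $\ell(f)$ be the
dimension, possibly infinite, of $\kb[[u_1,\dots,u_n]]/(f_1,\dots,f_n)$.

\begin{lemma}\label{lem:Bez}
Give $u_j$ the weight $a_j>0$. Let $f_1,\dots,f_n$ be rational functions of
$u_1,\dots,u_n$, regular at $0$. Assume that all the terms of the Taylor
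expansion of $f_i$ have weight at least $b_i>0$, and let $f_i^0$ be the part of
weight $b_i$. Then
$$
\ell(f)\ge\frac{b_1\cdots b_n}{a_1\cdots a_n},
$$
with equality if and only if $\ell(f^0)$ is finite.
\end{lemma}

\begin{proof}
Substitute $u_j=s_j^{a_j}$. The ring $\kb[[s]]$ is free of rank $a_1\cdots a_n$
over $\kb[[u]]$, so all lengths are multiplied by this number. We are reduced to
the case where all $a_j=1$. The intersection multiplicity of $n$ hypersurfaces at
a point of $\mathbb A^n$ is at least the product of their multiplicities, with
equality if and only if their tangent cones meet only at the origin
\cite[\S12.4]{Ful}. This is the assertion if no $f_i^0$ is zero. If some $f_i^0$
is zero, the inequality is strict and $\ell(f^0)$ is infinite.
\end{proof}

\subsection{A numerical criterion}

\begin{defin}
The pair $(C,\lambda)$ is {\it well covering} if it is dominant and, for some
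$z\in C$, the only point of $Z_z$ is $P/P$.
\end{defin}

We do not ask that this point be reduced. In characteristic zero, the next
theorem and Zariski's main theorem show that this is the notion of \cite{Res1}.

\begin{theo}\label{th:wc}
\begin{enumerate}
\item If $\eta$ is dominant and generically finite, its inseparable degree is at
least $r(\lambda,v)$.
\item The pair $(C,\lambda)$ is well covering if and only if the triple is sharp.
In this case $\eta$ is generically finite and purely inseparable, and $Z_z$ is a
single point for general $z\in C$.
\end{enumerate}
\end{theo}

\begin{proof}
A dominant morphism with a nonempty finite fiber is generically finite. So, by
Lemma~\ref{lem:deg}, we may assume throughout that $\eta$ is dominant and $c=n$.
Let $d=d_sd_i$ be its degree, written as the product of the separable and
inseparable degrees, and let $r=r(\lambda,v)$.

\smallskip
{\it Local equations.} Let $x\in C^+$ and $z=\pi(x)=lz_v$, with
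$l\in\bG^\lambda$. Let $A$ be the translate by $lv^{-1}$ of the open cell of $X$
centered at $\bQ/\bQ$. Root coordinates identify $A$ with an affine space with
origin $z$, on which $\lambda$ acts linearly. Since $A$ is open and
$\lambda$-stable, it contains $x$. The subvariety $\Cb\cap A$ is defined by the
vanishing of the coordinates $y_1,\dots,y_n$ which satisfy
$y_i(\lambda(t)\,\cdot)=t^{-b_i}y_i$.

In the same way, the unipotent radical $U^-$ of $P(-\lambda)$ is an open
neighborhood of $P/P$ in $G/P$. It has coordinates $u_1,\dots,u_n$ such that
$u_j(\lambda(t)u\lambda(t)^{-1})=t^{-a_j}u_j(u)$. Near $P/P$, the scheme $Z_x$ is
defined by the functions
$$
f_i^x(u)=y_i(u^{-1}x),\qquad i=1,\dots,n.
$$
They satisfy
$$
f_i^{\lambda(t)x}(u_1,\dots,u_n)=t^{-b_i}f_i^x(t^{a_1}u_1,\dots,t^{a_n}u_n).
$$
The Taylor coefficients of $f_i^x$ are regular functions of $x\in A$. So those of
the left hand side tend to those of $f_i^z$ as $t\to0$. Hence $f_i^x$ has no term
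of weight less than $b_i$, and its part of weight $b_i$ is $f_i^z$.
Lemma~\ref{lem:Bez} gives
\begin{equation}\label{eq:loc}
\ell(f^x)\ge r,\quad\mbox{with equality if and only if $P/P$ is isolated in $Z_z$.}
\end{equation}

{\it The inequality.} The general fiber of $\eta$ has $d_s$ points, each of length
$d_i$. Since $\eta$ is equivariant and $G\cdot C^+$ is dense, this holds for the
fiber over a general $x\in C^+$. For such an $x$ we get
\begin{equation}\label{eq:chain}
d\ \ge\ d_i\ =\ \ell(f^x)\ \ge\ r.
\end{equation}

{\it Sharp implies well covering.} If $d=r$, then (\ref{eq:chain}) gives $d_s=1$,
and (\ref{eq:loc}) shows that $P/P$ is isolated in $Z_z$ for general $z\in C$. In
the Stein factorization of $\eta$, the finite part is purely inseparable onto the
normal variety $X$, hence bijective. So all the fibers of $\eta$ are connected,
and $Z_z$ is a single point.

\smallskip
{\it Well covering implies sharp.} Assume that $Z_z$ is the single point $P/P$.
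Then $\eta$ is finite over a neighborhood of $z$. Both $X$ and $Z$ are smooth at
the points concerned, so $\eta$ is flat over a smaller neighborhood. Hence
$d=\ell(f^z)$, which equals $r$ by (\ref{eq:loc}) with $x=z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thB}]
The first assertion follows from Lemma~\ref{lem:deg} and Theorem~\ref{th:wc}.
If $d=1$, then $\ell(f^x)=1$ for general $x\in C^+$. So the Jacobian matrix of
$f^x$ at $0$ is invertible. After renumbering, $u_i$ occurs in $f_i^x$ for each
$i$, which forces $a_i\ge b_i$. Therefore $\prod b_i=\prod a_i$ if and only if
$\sum b_i=\sum a_i$.
\end{proof}

\section{Faces of the cone and well covering pairs}\label{sec:faces}

\begin{nota}
For an effective triple, $\Face(\lambda,v)$ is the face of $\lr$ on which
$\varphi_{\lambda,v}$ vanishes.
\end{nota}

\subsection{From faces to well covering pairs}

\begin{prop}\label{prop:f2wc}
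Let $(\lambda,v)$ be effective. If $\Face(\lambda,v)$ contains a point
$\theta=(\nu,\hnu)$ with $\nu$ or $\hnu$ strictly dominant, then $(C,\lambda)$ is
well covering.
\end{prop}

\begin{proof}
Let $\sigma$ be a nonzero invariant section of $\Li_\theta$. It does not vanish
on $C^+$, so by Lemma~\ref{lem:mu} it is nonzero at some $z\in C$. Assume that
$Z_z$ contains a point other than $P/P$.

The set $Z_z$ is closed and $\lambda$-stable. All the weights of $\lambda$ on the
neighborhood $U^-$ of $P/P$ are negative, so no other point tends to $P/P$ as
$t\to0$. Hence $Z_z$ contains a $\lambda$-fixed point $gP\neq P$. The image of
$\lambda$ lies in a maximal torus of $gPg^{-1}$. After multiplying $g$ on the
right by an element of $P$, we may therefore assume that
$\lambda'=g\lambda g^{-1}$ commutes with $\lambda$. We will show that
$\lambda'=\lambda$. This gives $g\in G^\lambda\subset P$, a contradiction.

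Assume that $\nu$ is strictly dominant. The other case is proved in the same way,
in $\hG$. We have $g^{-1}z\in\Cb$, and since $\sigma(z)\ne0$,
$$
\mu^\theta(g^{-1}z,\lambda)=\mu^\theta(z,\lambda')\le0=\varphi_{\lambda,v}(\theta).
$$
By the third assertion of Lemma~\ref{lem:mu}, the first component of $g^{-1}z$
lies in $Pw^{-1}Q/Q$. Let $y$ be the first component of
$\lim_{t\to0}\lambda'(t)z$, and set $C_1=G^\lambda w^{-1}Q/Q$. We have just seen
that $g^{-1}y\in C_1$. Also $y\in C_1$, because $C$ is closed and stable under
$\lambda'$.

Write $y=hQ/Q$. As $y\in C_1$, the one parameter subgroup $h^{-1}\lambda h$ of $Q$
is conjugate in $Q$ to $w\lambda$. As $g^{-1}y\in C_1$, so is $h^{-1}\lambda'h$.
But $w\lambda$ is central in the Levi subgroup $Z_G(S)$ of $Q$. So
$h^{-1}\lambda h$ and $h^{-1}\lambda'h$ have the same image in $Q/R_u(Q)$. They
commute, so their quotient is a one parameter subgroup of $R_u(Q)$, and is
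trivial.
\end{proof}

The next lemma handles faces of any codimension. It rests on the concavity of
$\mu$, familiar from \cite{GIT,Kem}.

\begin{lemma}\label{lem:add}
Let $\varphi_1,\varphi_2$ be the linear forms of two effective triples. Assume
that they vanish at a strictly dominant point $\theta\in\lr$. Then
$\varphi_1+\varphi_2$ is the linear form of an effective triple.
\end{lemma}

\begin{proof}
By Proposition~\ref{prop:f2wc} and Theorem~\ref{th:wc}, both maps $\eta$ are
purely inseparable. Choose a rational point $x$ which is general in the following
sense. It lies in no set $G\cdot C^+$ of a non-dominant pair, and for each of the
two triples the fiber over $x$ is one point of $G\times_PC^+$. These two points
are rational, since $\kk$ is perfect. They give one parameter subgroups
$\xi_1,\xi_2$ of $G$, defined over $\kk$, with $\mu^\bullet(x,\xi_i)=\varphi_i$.

The groups $P(\xi_1)$ and $P(\xi_2)$ share a maximal split torus. Conjugating
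$\xi_i$ by $P(\xi_i)(\kk)$, we may assume that both $\xi_i$ lie in it. By the
choice of $x$, the form $\varphi=\mu^\bullet(x,\xi_1+\xi_2)$ is that of an
effective triple. By Lemma~\ref{lem:mu}, $\varphi-\varphi_1-\varphi_2$ is
nonnegative on the dominant chamber. At the interior point $\theta$ it equals
$\varphi(\theta)\le0$. So it is identically zero.
\end{proof}

\subsection{From well covering pairs to faces}

We now follow the strategy of \cite{Res1}, with a Frobenius power to descend
sections along $\eta$.

\begin{prop}\label{prop:wc2f}
If $(C,\lambda)$ is well covering, then $\Face(\lambda,v)$ is a regular face, of
codimension $\dim S_\lambda$ in $E$.
\end{prop}

\begin{proof}
Let $\Gamma$ be the cone of the $\theta\in E$ such that some power of
$\Li_\theta|_C$ has a nonzero $G^\lambda$-invariant section. The variety $C$ is
the analogue of $X$ for the pair $G^\lambda\subset\hG^\lambda$, and
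$v^{-1}\Gamma$ is the cone $\lr(G^\lambda,\hG^\lambda)$. By
Proposition~\ref{prop:span} for this pair, the span of $\Gamma$ is the orthogonal
of $v'X_*(S_\lambda)$ for some $v'\in\bW$. We claim that $\Face=\Face(\lambda,v)$
has the same span.

If $\theta\in\Face$, Lemma~\ref{lem:mu} shows that a nonzero invariant section of
$\Li_\theta$ does not vanish identically on $C$. So $\Face\subset\Gamma$.

Conversely, let $\sigma$ be a nonzero $G^\lambda$-invariant section of
$\Li_\theta|_C$, defined over $\kk$. On the $\bP(\lambda)$-orbit $C^+$, the
homogeneous bundles $\Li_\theta$ and $\pi^*(\Li_\theta|_C)$ are given by the same
character of the stabilizer of $z_v$. So $\pi^*\sigma$ is a $P$-invariant section
of $\Li_\theta$ on $C^+$. It extends to a $G$-invariant section $\tilde\sigma$ of
$\eta^*\Li_\theta$ on $G\times_PC^+$.

By Theorem~\ref{th:wc}, $\eta$ is purely inseparable, say of degree $d$. Hence
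$\tilde\sigma^d=\eta^*\tau$ for a $G$-invariant rational section $\tau$ of
$\Li_{d\theta}$, defined over $\kk$. Choose $z\in C$ such that $\sigma(z)\ne0$
and $Z_z$ is a single point. The local ring of $Z$ at this point is finite over
the normal ring ${\mathcal O}_{X,z}$, and in a local trivialization $\eta^*\tau$
is a unit of it. So $\tau$ is regular and nonzero at $z$.

By Lemma~\ref{lem:poles}, a positive multiple of $\theta$ equals
$\theta_1-\theta_2$, where each $\Li_{\theta_i}$ has an invariant section which
is nonzero at $z$. Since $\lambda$ fixes $z$, this forces
$\varphi_{\lambda,v}(\theta_i)=0$. Thus $\theta_i\in\Face$, and the claim is
proved.

The claim gives the codimension. Moreover, both components of a nonzero element
of $v'X_*(S_\lambda)$ are nonzero, whereas a coroot of $\bG$ has a zero
component. So $\Face$ lies in no wall of the dominant chamber. Being convex, it
contains a strictly dominant point.
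\end{proof}

\subsection{The minimal list}

\begin{proof}[Proof of Theorem~\ref{thC}]
The second assertion follows from Propositions~\ref{prop:BS} and \ref{prop:f2wc}
and Theorem~\ref{th:wc}. By Theorem~\ref{th:wc} and Proposition~\ref{prop:wc2f},
a sharp triple defines a regular face of codimension $\dim S_\lambda$.

The half-space determines $(w\lambda,\hw\lambda)$ up to a positive factor. If
$\lambda$ is dominant and indivisible, this determines $\lambda$, $w$ and $\hw$.
So the map is injective.

Let $\psi$ be a nonzero linear form on $E$ which is nonpositive on $\lr$ and
vanishes at a strictly dominant $\theta\in\lr$. Near $\theta$, the cone is defined
by those of the finitely many inequalities of Proposition~\ref{prop:BS} which are
equalities at $\theta$. By Farkas' lemma, a positive multiple of $\psi$ is a sum
of their linear forms, with repetitions. By Lemma~\ref{lem:add}, this sum is
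$\varphi_{\lambda,v}$ for an effective triple. By Proposition~\ref{prop:f2wc},
$(C,\lambda)$ is well covering. Conjugating the pair by $N_G(S)(\kk)$, or dividing
$\lambda$ by a positive integer, changes neither this property nor the
half-space. So we may take $\lambda$ dominant and indivisible, and the triple is
sharp by Theorem~\ref{th:wc}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thA}]
By Propositions~\ref{prop:BS} and \ref{prop:span}, $\lr$ is polyhedral with
nonempty interior. So it is cut out in the dominant chamber by its regular
facets, and each of them is needed. By Theorem~\ref{thC}, these facets correspond
bijectively to the sharp triples with $\lambda$ dominant, indivisible and
$\dim S_\lambda=1$.
\end{proof}

\subsection{The walls of the dominant chamber}

\begin{proof}[Proof of Theorem~\ref{thD}]
For any triple, we have
\begin{equation}\label{eq:wall}
\varphi_{\lambda,v}+\varphi_{-\lambda,s_\beta v}=\langle v\lambda,\beta\rangle\,\beta^\vee.
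\end{equation}
Assume that $\lambda\neq0$ and that both triples are effective. Both forms are
nonpositive on $\lr$, so both vanish on $\lr\cap\ker\beta^\vee$. As
$\varphi_{\lambda,v}$ is not proportional to $\beta^\vee$, this face is not a
facet.

Conversely, assume that $\lr\cap\ker\beta^\vee$ is not a facet. Let
$\bQ'\supset\bQ$ be the parabolic $\kk$-subgroup obtained by adding $\beta$, and
let $q:X\to X'$ be the projection. Then $E'=\ker\beta^\vee$. By
Lemma~\ref{lem:Ros}, a general rational point of $X'$ is fixed by a nontrivial
split torus. So $G\cdot q(C)$ is dense in $X'$ for some triple $(\lambda,v)$ with
$\lambda$ indivisible.

Replacing $v$ by $s_\beta v$ does not change $q(C)$, so we may assume that
$\langle v\lambda,\beta\rangle\le0$. Then $\lambda$ has no negative weight along
the fiber of $q$ at $z_v$. Hence $C^+$ is dense in $q^{-1}(q(C^+))$, and
$(\lambda,v)$ is effective. The same argument applies to $(-\lambda,s_\beta v)$.
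If $\langle v\lambda,\beta\rangle$ were zero, (\ref{eq:wall}) would put $\lr$ in
a hyperplane. So it is negative.

It remains to exclude $\dim S_\lambda\ge2$. Apply Proposition~\ref{prop:span} to
$G^\lambda\subset\hG^\lambda$. Each point $x'$ of the dense set
$G(\kk)\cdot q(C(\kk))$ is then fixed by a split torus of dimension
$\dim S_\lambda$. This torus acts on $q^{-1}(x')$ through a semisimple group of
$\kk$-rank one. If $\dim S_\lambda\ge2$, a nontrivial subtorus therefore fixes
$q^{-1}(x')$ pointwise. The rational points of these fibers are dense in $X$.
This contradicts Proposition~\ref{prop:span}, because $S_0$ is trivial.
\end{proof}

\section{Application to pairs in positive characteristic}\label{sec:ex}

In this section $p>1$. Except in Section~\ref{sec:imp}, $\kk$ is algebraically
closed.

\subsection{Comparison with characteristic zero}

Schubert classes are represented by polynomials on the torus which depend only on
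the root datum \cite{Dem}, and $\iota^*$ is given by restricting polynomials. So
$\lr(G,\hG)$ and its list of facets depend only on the two root data and on the
embedding $S\subset\hS$. For $G\subset{\rm GL}(V)$, they depend only on the
character of $V$. This character need not come from characteristic zero. An
example is the simple module of dimension $n^2-2$ of ${\rm PGL}_n$, for $n\geq3$
divisible by $p$.

The factors of the numerator of $r(\lambda,w,\hw)$ are weights of $\lambda$ in
$\hlg$. Assume that $p$ divides no nonzero weight in $\hlg$ of an admissible
$\lambda$. Then Theorem~\ref{thB} shows that all the triples of
Theorem~\ref{thA} have $d=1$, so the statement of \cite{Res1} remains true.

\subsection{Inseparable facets}

\paragraph{Frobenius twists.} Let $F$ be the $m$-th power of the Frobenius
morphism, and embed ${\rm SL}_2$ in ${\rm SL}_2\times{\rm SL}_2$ by
$g\mapsto(g,F(g))$. The only dominant admissible $\lambda$ is the coroot. The map
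$\iota:\PP^1\to\PP^1\times\PP^1$ has bidegree $(1,p^m)$. The three sharp triples
give
$$
\nu\le\hnu_1+p^m\hnu_2,\qquad \hnu_1\le\nu+p^m\hnu_2,\qquad p^m\hnu_2\le\nu+\hnu_1.
$$
For the last one, $d=r=p^m$. So every power of $p$ occurs in Theorem~\ref{thA}.

\paragraph{The pair ${\rm SO}_{2n}\subset{\rm Sp}_{2n}$ for $p=2$.} Let $n\ge3$.
The weights of $\hlg/\lieg$ are the $\pm2\varepsilon_i$, so the only dominant
admissible $\lambda$ is $\varepsilon_1$. The map $\iota$ is the inclusion of a
smooth quadric in $\PP^{2n-1}$. Each $\Lambda_\hw$ is a linear subspace. The
variety $\Lambda_w$ is linear if its dimension is less than $n$, and has degree
two otherwise. The triples for which the product is a multiple of $\pt$ are the
following.
$$
\begin{array}{|l|c|c|c|c|}
\hline
(w\lambda,\hw\lambda)&\dim\Lambda_w&d&r&\mbox{inequality}\\
\hline
(\varepsilon_i,-\varepsilon_i),\ i\le n&i-1&1&1&\nu_i\le\hnu_i\\
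(-\varepsilon_n,-\varepsilon_n)&n-1&1&1&-\nu_n\le\hnu_n\\
(-\varepsilon_i,\varepsilon_{i+1}),\ i<n&2n-1-i&2&2&\hnu_{i+1}\le\nu_i\\
\hline
\end{array}
$$
All of them are sharp, and the cone is
$$
\hnu_1\ge\nu_1\ge\hnu_2\ge\cdots\ge\nu_{n-1}\ge\hnu_n\ge|\nu_n|.
$$
The condition $d=1$ would discard the $n-1$ facets of the last row.

\subsection{Imperfect fields}\label{sec:imp}

Theorem~\ref{thA} does not extend to all fields. Let $D$ be a quaternion division
algebra over $\mathbb F_2(t)$, and let $G={\rm SL}_1(D)$. The Frobenius twist of
$D$ has Brauer class $2[D]=0$. So the relative Frobenius morphism is a
homomorphism $G\to{\rm SL}_2$, and its graph embeds $G$ in
$\hG=G\times{\rm SL}_2$.

The group $G$ is anisotropic, so $S$ is trivial and there is no admissible
$\lambda$. The theorem would then say that $\lr(G,\hG)$ is the whole dominant
half-line. But $X=\PP^1$, and $G$ acts transitively on it over the algebraic
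closure. Hence $\lr(G,\hG)=\{0\}$.

\end{document}
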